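\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Ons}{\mathcal{O}}
\newcommand{\Cen}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Onsager symmetry forces integrability in $U(1)$-invariant clock models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find every finite-range Hamiltonian of the $n$-state clock chain that
commutes with the Onsager algebra generated by the $U(1)$ charge and its
Kramers-Wannier dual. Without assuming translation invariance, we prove that
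exactly one new Hamiltonian appears at each range, and that all of them commute.
Self-duality and $U(1)$ symmetry therefore force integrability for every $n$, a
fact previously known only in the free-fermion case $n=2$. Conversely, this
hierarchy and the Onsager algebra exhaust the local conserved charges of the
nearest-neighbour model. Both results come from representing the longest terms
of a conserved charge by $2\times2$ matrices. We also prove that the symmetry
forces gaplessness, even with sufficiently fast power-law interactions: on a
ring of $L$ sites, the lowest $n^p$ levels have mean excitation energy
$O(p^2/L)$. In higher dimensions, no local coupling between clock chains
preserves the symmetry.
\end{abstract}

\section{Introduction}

Onsager solved the two-dimensional Ising model by recognising that the two
operators in its transfer matrix generate a tractable Lie algebra
\cite{Onsager}. This algebra is determined by a pair of relations between its
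generators \cite{DolanGrady,Davies}, and it reappears in the $n$-state
superintegrable chiral Potts chain \cite{vGR}. In both cases the Hamiltonian is
an element of the algebra.

Vernier, O'Brien and Fendley showed that it can instead be a symmetry
\cite{VOF}. A self-dual clock Hamiltonian that conserves the $U(1)$ charge $Q$
also conserves the dual charge $\Qh$, and these two generate the Onsager
algebra. For each $n$ they gave the nearest-neighbour Hamiltonian $H$ with these
properties, and identified it with an integrable XXZ chain of spin $(n-1)/2$.
Onsager symmetries with quasi-local generators have since been conjectured
\cite{Miao} and constructed \cite{VMY} for the spin-$1/2$ XXZ chain at roots of
unity.

These works start from a particular Hamiltonian, and do not determine what the
symmetry by itself implies. The integrability of $H$ might be an accident of its
short range. An ordinary symmetry allows a number of couplings that grows
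exponentially with the range, and a generic choice of them is not expected to be
integrable.

For $n=2$ the question was settled by Chatterjee, Pace and Shao \cite{CPS,PCS}.
They showed that every finite-range Hamiltonian commuting with both charges is a
gapless free-fermion hopping model. Their argument uses Majorana fermions, on
which the Onsager algebra acts linearly. No such description is available for
$n>2$, where $H$ is strongly interacting. For general $n$, Ando and Ohmori have
argued that the $U(1)$ symmetry and the duality admit no common gapped phase
\cite{AndoOhmori}. That argument describes gapped phases by topological field
theories, and it neither classifies the lattice Hamiltonians nor bounds their
spectra.

Here we treat all $n\ge2$. We say that an operator has range $r$ if its longest
terms act on $r+1$ consecutive sites, and we ignore additive constants. Our main
result is the following.

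\begin{itemize}
\item[\bf I.] {\em There are Hermitian operators $I_1=H,I_2,I_3,\dots$, with
$I_r$ of range $r$, whose linear combinations are precisely the finite-range
operators commuting with $Q$ and $\Qh$. The $I_r$ are translation invariant and
self-dual, and they commute with one another.}
\end{itemize}

Thus every self-dual $U(1)$-invariant clock Hamiltonian of finite range is
integrable, in the sense that it belongs to an infinite commuting family of
local charges. Translation invariance is a conclusion, so the symmetry also
forbids impurities and disorder. The converse statement is that no local
symmetry of these models has been missed.

\begin{itemize}
\item[\bf II.] {\em The finite-range operators commuting with $H$ are precisely
the sums of an Onsager element and a linear combination of the $I_r$. Those of
range at most $r$ form a space of dimension $4r+1$. Every non-zero combination
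of the $I_r$ has the same translation-invariant finite-range charges as $H$.}
\end{itemize}

The mechanism can be described in a few lines. The terms of length $r+1$ in a
conserved charge of range $r$ turn out to have the form $P_r(g)$, where $g$ is a
$2\times2$ matrix whatever the value of $n$. When two such terms share one end
site, their commutator is
\begin{equation}
P_r(g)\circ P_s(g')=P_{r+s}(gg')\ .
\label{idea}
\end{equation}
The Onsager algebra supplies all the traceless matrices. A symmetric Hamiltonian
must therefore have $g\propto\one$, which leaves at most one new Hamiltonian at
each range. Self-duality then provides a boost operator that constructs it. The
method of examining longest terms is due to Shiraishi \cite{Shiraishi}, and has
been used to prove the completeness of the local charges in other chains, see
e.g.\ \cite{Fukai}. We adapt the general formulation of Hokkyo \cite{Hokkyo1}.

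In section \ref{sec:model}, we define the model and show that its boost operator
preserves the Onsager algebra. In section \ref{sec:longest}, we derive
\eqref{idea} and determine the longest terms of any conserved charge. In section
\ref{sec:all}, we prove I and II, both on the infinite chain and on rings.

In section \ref{sec:gapless}, we prove that the symmetry forces gaplessness,
with an explicit bound that also covers interactions of infinite range. In
section \ref{sec:higher}, we turn to the question of higher dimensions raised in
\cite{VOF}, and answer it in the negative for a natural class of clock
dualities. We conclude in section \ref{sec:conclusion}.

\section{The self-dual clock chain and its boost}
\label{sec:model}

\subsection{Local sums}

We work on the infinite chain until section \ref{sec:rings}. Let $M_n$ be the
$n\times n$ matrices and $V$ the traceless ones, and set
\[
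V_0=V\ ,\qquad V_r=V\otimes M_n^{\otimes(r-1)}\otimes V\quad(r\ge1)\ .
\]
Since $M_n=\mathbb{C}1\oplus V$, a traceless operator of finite support is, in
exactly one way, a sum of elements of the $V_r$ placed on intervals $[j,j+r]$.

A {\em local sum} is a formal sum of such terms, one for each interval, with $r$
bounded. The largest $r$ that occurs is its {\em range}, and the terms
$x_j\in V_r$ on the intervals $[j,j+r]$ are its {\em longest terms}. The terms
may depend on $j$ arbitrarily, and their norms need not be bounded. Commutators
are taken term by term. Each interval receives finitely many contributions, so
the local sums form a Lie algebra. They are the finite-range operators of I
and II.

\subsection{The two charges and the Hamiltonian}

Each site has states $|t\rangle$ with $t=0,\dots,n-1$. With
$\omega=e^{2\pi i/n}$, the clock operators are $\tau|t\rangle=\omega^t|t\rangle$
and $\sigma|t\rangle=|t-1\bmod n\rangle$. The operators $u_{2j}=\tau_j$ and
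$u_{2j+1}=\sigma_j^\dagger\sigma_{j+1}$ obey
\begin{equation}
u_k^n=1\ ,\qquad u_ku_{k+1}=\omega\,u_{k+1}u_k\ ,\qquad
[u_k,u_l]=0\quad\text{for }|k-l|>1\ .
\label{ualg}
\end{equation}
Their ordered monomials are linearly independent. The duality
$D:u_k\mapsto u_{k+1}$ is therefore an automorphism of the algebra they
generate, and $D^2$ is translation by one site.

Throughout, the indices $a,b,d$ on matrices run over $1,\dots,n-1$. With
$c_a=(1-\omega^{-a})^{-1}$, define
\begin{equation}
q_k=\sum_a c_a u_k^a\ ,\qquad \phi_k=\sum_a(2a-n)\,c_a u_k^a\ .
\label{qdef}
\end{equation}
Here $q_k$ is Hermitian and $\phi_k$ is anti-Hermitian. Moreover
$q_{2j}=S^z_j$, where $S^z|t\rangle=(\frac{n-1}{2}-t)|t\rangle$. The charges and
the Hamiltonian of \cite{VOF} are
\begin{equation}
Q=\sum_{k\ \rm even}q_k\ ,\qquad \Qh=\sum_{k\ \rm odd}q_k\ ,\qquad
H=i\sum_k\big([q_k,q_{k+1}]+\phi_k\big)\ .
\label{QH}
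\end{equation}
The form of $H$ given there follows from
$[u_k^b,u_{k+1}^a]=(1-\omega^{-ab})u_k^bu_{k+1}^a$. We write $\Ons$ for the Lie
algebra generated by $Q$ and $\Qh$, and $\Cen$ for the local sums commuting with
both.

Let $S^\pm|t\rangle=|t\mp1\rangle$, where a state with label outside
$0,\dots,n-1$ is zero. We introduce
\begin{equation}
v^1_a=(S^+)^a\ ,\qquad v^2_a=(S^-)^{n-a}\ ,\qquad
w^1_a=v^2_a\ ,\qquad w^2_a=-v^1_a\ .
\end{equation}
The $v^\mu_a$ and the $w^\mu_a$ are two bases of the same subspace $W\subset V$.
To each $2\times2$ matrix $g$ we associate the two-site operator
\begin{equation}
P_1(g)=\sum_a c_a\sum_{\mu,\nu=1}^2 g_{\mu\nu}\;v^\mu_{n-a}\otimes w^\nu_a\ .
\label{P1}
\end{equation}
Because $\sigma^a=v^1_a+v^2_a=w^1_a-w^2_a$, we have
$q_{2j+1}=P_1\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$ on
the sites $j,j+1$.

The operators $v^1_{n-a},v^2_{n-a},w^1_a,w^2_a$ change $S^z$ by
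$n-a,\,-a,\,a-n,\,a$ respectively. Hence $\Qh=Q^0+Q^++Q^-$, where $[Q,Q^0]=0$
and $[Q,Q^\pm]=\pm nQ^\pm$. The three pieces have densities $P_1(g)$ with
\begin{equation}
Q^0:\ g=\mat100{-1}\ ,\qquad Q^+:\ g=\mat0{-1}00\ ,\qquad
Q^-:\ g=\mat0010\ .
\label{symbols}
\end{equation}
All three lie in $\Ons$, since they are eigenvectors of $\ad Q$ with distinct
eigenvalues. In particular,
\begin{equation}
Q^0=\Qh-n^{-2}\big[Q,[Q,\Qh]\big]\ .
\label{Q0}
\end{equation}

As observed in \cite{VOF}, this decomposition and its dual give the Dolan-Grady
relations
\begin{equation}
(\ad Q)^3\,\Qh=n^2[Q,\Qh]\ ,\qquad (\ad\Qh)^3\,Q=n^2[\Qh,Q]\ .
\label{DG}
\end{equation}
These imply that $\Ons$ is spanned by elements obeying Onsager's relations
\cite{Davies}. In the basis of \cite{VOF} the elements are $Q^0_m$ and $Q^\pm_m$
with $m\ge0$, where $Q^0_0=4Q/n$, $Q^\pm_0=0$ and $Q_1^{0,\pm}=4Q^{0,\pm}/n$.
The relations we need are
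\begin{equation}
[Q^0_l,Q^0_m]=0\ ,\qquad Q^0_{m+1}=Q^0_{m-1}+[Q^-_1,Q^+_m]\ ,\qquad
Q^\pm_{m+1}=Q^\pm_{m-1}\mp\tfrac12[Q^\pm_1,Q^0_m]\ .
\label{Ons}
\end{equation}

\subsection{A boost that preserves the Onsager algebra}

The terms of $H$ can be grouped in two ways. With
$h_k=[q_{k-1}-q_{k+1},q_k]+\phi_k$,
\begin{equation}
H=i\sum_{k\ \rm odd}h_k+i\sum_{k\ \rm even}\phi_k
 =i\sum_{k\ \rm even}h_k+i\sum_{k\ \rm odd}\phi_k\ .
\label{twoways}
\end{equation}
To obtain $h_{2j+1}$ from $q_{2j+1}$, one multiplies each term
$v^\mu_{n-a}\otimes w^\nu_a$ by $2a-n$ plus the difference of the charges of its
two factors. This number is $n$ for $\mu=\nu=1$, is $-n$ for $\mu=\nu=2$, and
vanishes for $\mu\ne\nu$. Therefore
\begin{equation}
h_{2j+1}=n\,P_1(\one)\ .
\label{hP}
\end{equation}
So $h_k$ commutes with $Q$ for odd $k$, and by duality it commutes with $\Qh$
for even $k$. The two forms \eqref{twoways} then show that $H\in\Cen$.

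The boost of a spin chain is the first moment of its energy density
\cite{Tetelman}. (A generalised boost for the three-state chiral Potts chain was
studied in \cite{FM}.) The two groupings give two boosts,
\begin{equation}
B=\frac i2\sum_{k\ \rm odd}k\,h_k+\frac i2\sum_{k\ \rm even}k\,\phi_k\ ,\qquad
\Bh=\frac i2\sum_{k\ \rm even}k\,h_k+\frac i2\sum_{k\ \rm odd}k\,\phi_k\ .
\end{equation}
They are Hermitian, and satisfy $[B,Q]=0$ and $[\Bh,\Qh]=0$ term by term. In
their difference the $\phi_k$ cancel. The commutator $[q_k,q_{k+1}]$ occurs in
both $h_k$ and $h_{k+1}$, so the growing part of its coefficient cancels too.
What remains is an Onsager element:
\begin{equation}
B-\Bh=\frac i2\sum_k(-1)^k[q_k,q_{k+1}]=\frac i2\,[Q,\Qh]\ .
\label{BB}
\end{equation}

Now define the derivation $\delta X=\frac in[B,X]$, which preserves Hermiticity.
By \eqref{BB},
\[
\delta Q=0\ ,\qquad \delta\Qh=-\frac1{2n}\big[[Q,\Qh],\Qh\big]\ ,
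\]
so $\delta$ maps $\Ons$ into itself. If $X\in\Cen$ and $Y\in\Ons$, then
$[\delta X,Y]=\delta[X,Y]-[X,\delta Y]=0$. We have shown that
\begin{equation}
\delta\,\Ons\subset\Ons\ ,\qquad \delta\,\Cen\subset\Cen\ .
\label{preserve}
\end{equation}

\section{The longest terms as \texorpdfstring{$2\times2$}{2x2} matrices}
\label{sec:longest}

\subsection{Gluing}

For $x\in V_r$ and $y\in V_s$, let $x\circ y\in V_{r+s}$ be their commutator
when the last site of $x$ is the first site of $y$:
\begin{equation}
(\xi_0\otimes\cdots\otimes\xi_r)\circ(\eta_0\otimes\cdots\otimes\eta_s)
=\xi_0\otimes\cdots\otimes[\xi_r,\eta_0]\otimes\cdots\otimes\eta_s\ .
\end{equation}
This product is associative whenever the middle factor has positive range, since
the two commutators then occur on different sites.

Let $X$ and $Y$ be local sums of ranges $r,s\ge1$, with longest terms $x_j$ and
$y_j$. Their commutator has range at most $r+s$. This value is reached only by
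longest terms that share a single end site, so the term of $[X,Y]$ on
$[j,j+r+s]$ is
\begin{equation}
x_j\circ y_{j+r}-y_j\circ x_{j+s}\ .
\label{top}
\end{equation}
The same formula holds when $r=0$ and $s=1$.

To glue the operators \eqref{P1}, we need $C_{ab}=[v^2_a,v^1_b]$. Both orderings
of the product send $|t\rangle$ to $|t+n-a-b\rangle$ or to zero. The
intermediate state exists for $t\ge b$ in $v^2_av^1_b$, and for $t<a$ in
$v^1_bv^2_a$. Writing $\chi$ for an indicator function,
\begin{equation}
C_{ab}\,|t\rangle=\big(1-\chi(t<a)-\chi(t<b)\big)\,|t+n-a-b\rangle\ .
\label{Cab}
\end{equation}
This is symmetric in $a$ and $b$. Since powers of $S^+$ commute among
themselves, as do powers of $S^-$, it follows that
\begin{equation}
[w^\mu_a,v^\nu_b]=\delta_{\mu\nu}\,C_{ab}\ .
\label{wv}
\end{equation}

Symmetry is the only relation: {\em the $C_{ab}$ with $a\le b$ are linearly
independent.} Those with different $a+b$ carry different charges, so we can fix
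$a+b$. For two pairs $a\le b$ and $a'\le b'$ with this sum, \eqref{Cab} shows
that $\langle n-a|C_{a'b'}|b\rangle$ equals $1$ for $b'\le b$ and $0$ for
$b'>b$. This array is triangular with unit diagonal, which proves the claim.

We now extend \eqref{P1} to all ranges by
\begin{equation}
P_r(g)=\sum_{a_1,\dots,a_r}c_{a_1}\cdots c_{a_r}\sum_{\mu,\nu}g_{\mu\nu}\;
v^\mu_{n-a_1}\otimes C_{a_1,n-a_2}\otimes\cdots\otimes C_{a_{r-1},n-a_r}
\otimes w^\nu_{a_r}\ .
\label{Pr}
\end{equation}
The product rule \eqref{idea} is immediate from \eqref{wv}. We say that a local
sum has {\em symbol} $g$ at range $r$ if it has no terms of larger range, and
its term on every $[j,j+r]$ is $P_r(g)$. By \eqref{top}, the commutator of sums
with symbols $g$ and $g'$ at ranges $r$ and $s$ has symbol $[g,g']$ at range
$r+s$. The symbols of $Q^{0,\pm}$ are given in \eqref{symbols}, and by
\eqref{hP} the symbol of $H$ is $in\one$.

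\subsection{The strings for \texorpdfstring{$n=2$}{n=2}}

For $n=2$ we have $c_1=1/2$ and, in terms of Pauli matrices, $C_{11}=-\sigma^z$.
The operators in the middle of \eqref{Pr} form a Jordan-Wigner string, and the
four entries of $g$ multiply the four fermion bilinears joining two given sites.
For example,
\[
P_r(\one)=\frac{(-1)^{r-1}}{2^r}\Big(\sigma^+\otimes(\sigma^z)^{\otimes(r-1)}
\otimes\sigma^--\sigma^-\otimes(\sigma^z)^{\otimes(r-1)}\otimes\sigma^+\Big)
\]
is a hopping term. For $n>2$ the string becomes a matrix product operator of
bond dimension $n-1$, and the charges also contain shorter terms that are not of
this form. Their longest terms nevertheless multiply exactly as in the free
case.

\subsection{The longest terms of a conserved charge}
\label{sec:key}

Let $Y$ have an invertible symbol $\gamma$ at range $s$, and let $X$ be a local
sum of range $r\ge1$ commuting with $Y$. By \eqref{top}, the longest terms of
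$X$ obey
\begin{equation}
x_j\circ P_s(\gamma)=P_s(\gamma)\circ x_{j+s}\qquad\text{for all }j\in\mathbb Z\ .
\label{master}
\end{equation}
We prove here that {\em every solution of \eqref{master} has the form}
\begin{equation}
x_j=P_r(g_j)\ ,\qquad g_j\,\gamma=\gamma\,g_{j+s}\ .
\label{key}
\end{equation}
The proof uses two properties of $y=P_1(\gamma)$, valid for any invertible
$\gamma$. We write $y^s$ for the $s$-fold product under $\circ$.

\paragraph{Cancellation}
The maps $x\mapsto x\circ y$ and $x\mapsto y\circ x$ are injective on each $V_r$
with $r\ge0$. Each map acts on a single end factor $V$, so it is enough to take
$r=0$. Because $\gamma$ is invertible, $y$ pairs one basis of $W$ with another.
Thus either of $x\circ y=0$ and $y\circ x=0$ implies that $x$ commutes with
$S^+$ and $S^-$. These generate $M_n$, and $x$ is traceless, so $x=0$.

It follows that $g\mapsto P_r(g)$ is injective. The second relation in
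\eqref{key} is therefore a consequence of the first, together with \eqref{idea}
and \eqref{master}.

\paragraph{Division}
If $x\in V_r$ with $r\ge2$, and $x\circ y^s\in y\circ V_{r+s-1}$, then
$x\in y\circ V_{r-1}$. To see this, let $\pi$ be a linear map on the first two
factors $V\otimes M_n$ whose kernel is $y\circ V$. For each $r'\ge2$, the kernel
of $\pi$ acting on $V_{r'}$ is $y\circ V_{r'-1}$. Since $r\ge2$, the last site
of $x$ is not one of the first two, and so $(\pi x)\circ y^s=\pi(x\circ y^s)=0$.
Cancellation on the last site gives $\pi x=0$.

\paragraph{The case $r=s=1$}
The right side of \eqref{master} has its first factor in $W$. Passing to the
quotient $V/W$ in that factor and cancelling $y$ gives $x_j\in W\otimes V$. The
same argument for the last factor gives $x_{j+1}\in V\otimes W$. As this holds
for all $j$, every $x_j$ lies in $W\otimes W$. We may then write
\[
x_j=\sum_{a,b}\sum_{\mu,\nu}(G_j^{ab})_{\mu\nu}\;v^\mu_{n-a}\otimes w^\nu_b
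\]
with $2\times2$ matrices $G^{ab}_j$. Insert this in \eqref{master}, use
\eqref{wv}, and compare the terms with outer factors $v_{n-a}$ and $w_d$. The
result is
\begin{equation}
c_d\sum_b (G^{ab}_j\gamma)\otimes C_{b,n-d}
=c_a\sum_b(\gamma\, G^{bd}_{j+1})\otimes C_{a,n-b}\qquad\text{for all }a,d\ .
\label{twosite}
\end{equation}
Given $b\ne a$, choose $d=n-b$. The matrix $C_{bb}$ then appears on the left
with coefficient $c_dG^{ab}_j\gamma$, and it does not appear on the right. The
independence of the $C_{ab}$ gives $G^{ab}_j=0$ for all $j$. Equation
\eqref{twosite} now reduces to
$c_a^{-1}G^{aa}_j\gamma=c_d^{-1}\gamma\,G^{dd}_{j+1}$. Hence
$g_j=G^{aa}_j/c_a$ does not depend on $a$, and $x_j=P_1(g_j)$.

\paragraph{The case $s=1$, $r\ge2$}
This step is the reduction of the range used in \cite{Hokkyo1}. By division,
$x_j=y\circ x'_j$ with $x'_j\in V_{r-1}$. Cancelling $y$ on the left of
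\eqref{master} gives $x'_j\circ y=y\circ x'_{j+1}$. By induction on $r$ we have
$x'_j=P_{r-1}(g'_j)$, and so $x_j=P_r(\gamma g'_j)$.

\paragraph{The case $s\ge2$}
An invertible complex matrix has an $s$th root, so $P_s(\gamma)=y^s$, where now
$y=P_1(\gamma^{1/s})$. Suppose that $x\circ y^s=y^s\circ x'$ with $x,x'\in V_r$.
Division applied to $x\circ y$, followed by cancellation, gives an
$x^{(1)}\in V_r$ with
\[
x\circ y=y\circ x^{(1)}\ ,\qquad x^{(1)}\circ y^{s-1}=y^{s-1}\circ x'\ .
\]
Repeating this step joins $x$ to $x'$ by $s$ instances of the $s=1$ equation. We
do this for each consecutive pair in $\dots,x_{j-s},x_j,x_{j+s},\dots$. Then
$x_j$ belongs to a doubly infinite solution of the $s=1$ equation, and so has
the form $P_r(g_j)$. This completes the proof of \eqref{key}.

\medskip
Charges of range zero are treated in the Appendix. We show there that if
$X=\sum_jx_j$ has range zero and commutes with $Y$, then
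\begin{equation}
x_j=\kappa_jS^z\ ,\qquad
\text{with $\kappa_j$ independent of $j$ if $s=1$ and $\gamma$ is diagonal.}
\label{onsite}
\end{equation}

\section{The symmetric Hamiltonians and their charges}
\label{sec:all}

\subsection{The hierarchy}

We now prove I.

\paragraph{At most one Hamiltonian at each range}
Let $X\in\Cen$ have range $r\ge1$. It commutes with every linear combination of
$Q^0$, $Q^+$ and $Q^-$. By \eqref{symbols}, the symbols of these combinations
include the three Pauli matrices $\gamma_1,\gamma_2,\gamma_3$. So \eqref{key}
gives $x_j=P_r(g_j)$ with
\[
g_{j+1}=\gamma_1g_j\gamma_1=\gamma_2g_j\gamma_2=\gamma_3g_j\gamma_3\ .
\]
Thus $g_j$ commutes with the product of any two Pauli matrices, and is a
multiple of $\one$. Then also $g_{j+1}=g_j$. We conclude that {\em every element
of $\Cen$ of positive range has a symbol, and it is a multiple of the identity.}

If instead $X\in\Cen$ has range zero, \eqref{onsite} with $Y=Q^0$ gives
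$X=\kappa Q$. Since $[Q,\Qh]\ne0$, this forces $X=0$.

\paragraph{At least one Hamiltonian at each range}
The longest terms of $B$ are $in(j+\frac12)P_1(\one)$. If $X$ has symbol $g$ at
range $r$, then by \eqref{top} the term of $[B,X]$ on $[j,j+r+1]$ is
\[
in\Big(\big(j+\tfrac12\big)-\big(j+r+\tfrac12\big)\Big)P_{r+1}(g)
=-inr\,P_{r+1}(g)\ .
\]
In other words, $\delta X$ has symbol $rg$ at range $r+1$. We define
\begin{equation}
I_r=\frac{\delta^{\,r-1}H}{(r-1)!}\ .
\label{Ir}
\end{equation}
This operator is Hermitian, lies in $\Cen$ by \eqref{preserve}, and has symbol
$in\one$ at range $r$. The range of any non-zero element of $\Cen$ can now be
lowered by subtracting a multiple of some $I_r$. Hence the $I_r$ are a basis of
$\Cen$.

\paragraph{Self-duality and commutativity}
We show by induction that $DI_r=I_r$ and $[H,I_r]=0$. Both hold for $r=1$.
Suppose that they hold for $I_1,\dots,I_r$. Shifting $k$ in the definition of
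$B$, and then using \eqref{BB}, gives
\[
DB=\Bh-\tfrac12H=B-\tfrac i2[Q,\Qh]-\tfrac12H\ .
\]
The last two terms commute with $I_r$. Therefore $D[B,I_r]=[B,I_r]$, which says
that $I_{r+1}$ is self-dual. In particular it is translation invariant.

Next consider $Z=i[H,I_{r+1}]$. It is Hermitian and lies in $\Cen$. Its range is
at most $r+1$, because the two symbols commute. So $Z$ is a linear combination
of $I_1,\dots,I_{r+1}$. All these sums are translation invariant, and we can
place them on a long ring. There,
\[
\tr(I_sZ)=i\tr\big([I_s,H]\,I_{r+1}\big)=0\quad(s\le r)\ ,\qquad
\tr(I_{r+1}Z)=i\tr\big(H\,[I_{r+1},I_{r+1}]\big)=0\ .
\]
Hence $\tr Z^2=0$ and $Z=0$, which completes the induction. This step is an
instance of the general fact that one boost-generated conservation law implies
all the others \cite{Hokkyo2}.

Finally, applying $\delta$ to a commutator gives
$r[I_{r+1},I_s]=\delta[I_r,I_s]-s[I_r,I_{s+1}]$. Starting from $[I_1,I_s]=0$,
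induction on $r$ yields
\begin{equation}
[I_r,I_s]=0\qquad\text{for all }r,s\ .
\end{equation}
This proves I. A self-dual local sum that commutes with $Q$ also commutes with
$\Qh$. The self-dual $U(1)$-invariant Hamiltonians of range at most $r$ are
therefore exactly the real linear combinations of $I_1,\dots,I_r$.

\subsection{Completeness of the Onsager symmetry}

We turn to II. Induction on $m$ in \eqref{Ons}, starting from \eqref{symbols},
shows that for $m\ge1$ the elements $Q^0_m,Q^+_m,Q^-_m$ have range $m$. Their
symbols are non-zero multiples of the three matrices in \eqref{symbols}.
Consequently every element of $\Ons$ of positive range has a traceless symbol,
and every traceless matrix occurs at every positive range. The symbols in $\Cen$
are multiples of $\one$, so $\Ons\cap\Cen=0$. Every $2\times2$ matrix thus
occurs at every positive range as the symbol of an element of $\Ons\oplus\Cen$.

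Let $X$ commute with $H$ and have range $r\ge1$. Taking $s=1$ and
$\gamma=in\one$ in \eqref{key} shows that $X$ has a symbol. Subtracting an
element of $\Ons\oplus\Cen$ with the same symbol leaves a conserved charge of
smaller range. We continue until the range is zero, where \eqref{onsite} leaves
only a multiple of $Q$. Therefore
\begin{equation}
\{X:\ [X,H]=0\}=\Ons\oplus\Cen\ .
\label{complete}
\end{equation}
A basis for the charges of range at most $r$ is given by $Q$ together with
$Q^0_m,Q^\pm_m,I_m$ for $1\le m\le r$.

Now let $K$ be any non-zero element of $\Cen$. Its symbol is a non-zero multiple
of $\one$, so \eqref{key} and \eqref{onsite} apply with $Y=K$. If $X$ is
translation invariant, then $g_j$ and $\kappa_j$ do not depend on $j$, and the
same subtraction shows that $X\in\Ons\oplus\Cen$. This proves II. The assumption
of translation invariance is needed in this last part. For $n=2$, hopping over a
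distance of two sites conserves the charge on each sublattice separately.

The argument also applies to the chiral Hamiltonians
$H(\alpha)=H\cos\alpha+nQ^0\sin\alpha$ of \cite{VOF}. Their symbol is
$in\operatorname{diag}(e^{-i\alpha},e^{i\alpha})$, and for $\sin\alpha\ne0$ it
commutes only with diagonal matrices. These are the symbols of combinations of
$Q^0_r$ and $I_r$, both of which commute with $H(\alpha)$. So for
$\sin\alpha\neq0$, the translation-invariant local charges of $H(\alpha)$ are
spanned by the $Q^0_m$ and the $I_r$.

\subsection{Finite rings}
\label{sec:rings}

On a ring of $L$ sites, the decomposition into terms on arcs is unique for
ranges below $L/2$. The reason is that a set of sites can leave at most one gap
longer than $L/2$. An operator of such a range lifts to a local sum of period
$L$. The commutator of periodic sums of ranges $r$ and $s$ descends to the
commutator on the ring whenever $r+s<L$, since two arcs then overlap in at most
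one way.

Suppose that $L\ge2r+3$. An operator of range at most $r$ and its commutators
with $Q$, $\Qh$ and $H$ all have range below $L/2$. Each of these commutators
therefore vanishes on the ring exactly when it vanishes for the lift. It follows
that, apart from the identity, the operators of range at most $r$ commuting with
$Q$ and $\Qh$ are spanned by $I_1,\dots,I_r$, and that these commute on the
ring. Likewise, those commuting with $H$ are spanned by the $4r+1$ charges found
above.

\section{Gaplessness}
\label{sec:gapless}

For $n=2$, gaplessness follows from the classification by diagonalising a
free-fermion Hamiltonian \cite{CPS,PCS}. We give a direct argument that works
for all $n$, and needs neither finite range nor translation invariance.

Consider a Hamiltonian $K=\sum_\Lambda K_\Lambda$ on a ring of $L$ sites, where
$K_\Lambda$ is Hermitian and acts on an arc $\Lambda$ of $|\Lambda|$ sites. We
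assume only that the sum $K$ commutes with $Q$ and $\Qh$. Let
$E_0\le E_1\le\dots$ be its levels, counted with multiplicity. We prove that
{\em for every integer $p$ with $1\le p\le L/7$,}
\begin{equation}
\frac1{n^p}\sum_{m=0}^{n^p-1}(E_m-E_0)\ \le\ 2000\,n^2J\,\frac{p^2}{L}\ ,\qquad
J=\frac1L\sum_\Lambda|\Lambda|^4\,\|K_\Lambda\|\ .
\label{LSM}
\end{equation}
The proof combines the slow twist of Lieb, Schultz and Mattis \cite{LSM} with
the non-commutation of order and disorder operators. The latter is also the
basis of Levin's constraints on gapped Ising-symmetric chains \cite{Levin}.

\subsection{Linked twists}

Let $\ell=\lfloor L/(7p)\rfloor$. Let $f$ be the continuous function that
vanishes outside $[0,5\ell]$, equals $1$ on $[\ell,4\ell]$, and is linear on the
two remaining intervals. For $\beta=0,\dots,p-1$, define
\begin{equation}
F_\beta=\frac{2\pi}{n}\sum_{j=1}^Lf(j-7\ell\beta)\,q_{2j}\ ,\qquad
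\Fh_\beta=\frac{2\pi}{n}\sum_{j=1}^Lf\big(j+\tfrac12-7\ell\beta-2\ell\big)\,q_{2j+1}\ ,
\end{equation}
and set $U_\beta=e^{-iF_\beta}$ and $\Uh_\beta=e^{-i\Fh_\beta}$. Both act only
on the sites $7\ell\beta+1,\dots,7\ell(\beta+1)$, so twists with different
$\beta$ commute.

Up to a phase, $e^{-2\pi iq_k/n}=u_k$. The factors in $\Uh_0$ with $f=1$
therefore multiply to $\sigma^\dagger_{3\ell}\sigma_{6\ell}$, up to a phase. Its
other factors are functions of bond operators $\sigma_j^\dagger\sigma_{j+1}$
lying inside $[2\ell,3\ell]$ or inside $[6\ell,7\ell]$. The operator $U_0$ is a
product of single-site unitaries, which are proportional to $\tau_j$ on the
first of these intervals and trivial on the second. Conjugation by $U_0$ thus
fixes those bond operators and $\sigma_{6\ell}$, and multiplies
$\sigma^\dagger_{3\ell}$ by $\omega$. The same holds in every block, so we have
the exact relation
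\begin{equation}
U_\beta\,\Uh_\beta=\omega\,\Uh_\beta\,U_\beta\ .
\label{linked}
\end{equation}

\subsection{The energy of a twist}

Write $Q^\sharp$ for either $Q$ or $\Qh$, and $F^\sharp_\beta$ for the
corresponding twist generator. Let $\overline K_\Lambda$ be the average of
$e^{i\theta Q^\sharp}K_\Lambda e^{-i\theta Q^\sharp}$ over $\theta\in[0,2\pi]$.
The eigenvalues of $Q^\sharp$ differ by integers, so $\overline K_\Lambda$
commutes with $Q^\sharp$. Also $\|\overline K_\Lambda\|\le\|K_\Lambda\|$, and
the symmetry of $K$ gives $K=\sum_\Lambda\overline K_\Lambda$.

The terms $q_k$ of $Q^\sharp$ commute with one another. Hence
$\overline K_\Lambda$ commutes with each of them that does not touch $\Lambda$,
and so with the sum of those that do. The latter are at most $|\Lambda|+1$
consecutive terms. Inside commutators with $\overline K_\Lambda$, we may thus
replace $F^\sharp_\beta$ by an operator $F^\sharp_{\beta,\Lambda}$ that keeps
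only these terms, with the value of $f$ at the first of them subtracted from
each weight.

The profiles for different $\beta$ have disjoint supports and slopes at most
$1/\ell$, and $\|q_k\|\le n/2$. Therefore
\[
\sum_\beta\|F^\sharp_{\beta,\Lambda}\|
\le\frac{2\pi}{n}\cdot\frac n2\cdot\frac{1+2+\dots+|\Lambda|}{\ell}
\le\frac{\pi|\Lambda|^2}{\ell}\ ,
\]
and so
\begin{equation}
\sum_\beta\big\|[F^\sharp_\beta,[F^\sharp_\beta,K]]\big\|
\le4\sum_\Lambda\|K_\Lambda\|\sum_\beta\|F^\sharp_{\beta,\Lambda}\|^2
\le\frac{4\pi^2JL}{\ell^2}\ .
\label{double}
\end{equation}

Start from a ground state $\psi$, and apply each of the $2p$ twists in turn,
raised to a random power $\pm a$. Here $a$ is uniform among the integers with
$-n/2<a\le n/2$, the sign is uniform, and all choices are independent. Call the
resulting mixed state $\rho$. For Hermitian $F$, Taylor's formula gives
\[
\Big\|\tfrac12\big(e^{iaF}Ke^{-iaF}+e^{-iaF}Ke^{iaF}\big)-K\Big\|
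\le\frac{a^2}{2}\,\big\|[F,[F,K]]\big\|\ .
\]
This bounds the change of energy at each step, whatever the state before that
step. Using $a^2\le n^2/4$, \eqref{double} and $\ell\ge L/(14p)$, we obtain
\begin{equation}
\tr(\rho K)-E_0\le\frac{\pi^2n^2JL}{\ell^2}\le196\,\pi^2n^2J\,\frac{p^2}{L}\ .
\label{energy}
\end{equation}

\subsection{Counting the levels}

It remains to show that $\rho$ is spread over many states. Put $N=n^p$, and fix
the signs. The $N^2$ choices of exponents give $N^2$ products $R$ of twists.

By \eqref{linked}, the unitaries $U_\beta^n$ and $\Uh_\beta^n$ commute with all
the twists. On each of their joint eigenspaces, labelled by $z$, the twists are
phases times the clock and shift matrices of $p$ independent $n$-state systems.
The eigenspace is then $\mathbb C^N\otimes\mathbb C^{d_z}$, and the $R$ form an
orthogonal basis of unitaries on the first factor. For any vector $\psi_z$ in
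this space,
\[
\sum_RR\,|\psi_z\rangle\langle\psi_z|\,R^\dagger
=N\,\one\otimes\tr_{\mathbb C^N}|\psi_z\rangle\langle\psi_z|
\ \le\ N\|\psi_z\|^2\ .
\]
Decompose $\psi$ and an arbitrary unit vector $\varphi$ into these eigenspaces.
The triangle and Cauchy-Schwarz inequalities give
\[
\Big(\sum_R|\langle\varphi|R|\psi\rangle|^2\Big)^{1/2}
\le\sqrt N\sum_z\|\varphi_z\|\,\|\psi_z\|\le\sqrt N\ .
\]
Squaring, dividing by $N^2$ and averaging over the signs shows that
$\rho\le1/N$. No eigenstate of $K$ then has weight above $1/N$ in $\rho$, so
$\tr(\rho K)$ is at least the mean of the lowest $N$ levels. Together with
\eqref{energy} and $196\pi^2<2000$, this proves \eqref{LSM}.

To interpret the bound, suppose that $J$ stays bounded as $L\to\infty$. If at
most $M$ levels lie below $E_0+\Delta$, take the smallest $p$ with $n^p\ge2M$.
Provided $p\le L/7$, we find $\Delta\le4000\,n^2Jp^2/L$. A gap above a bounded
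number of states must therefore close as $1/L$ or faster. A gap that stays open
needs at least $e^{c\sqrt L}$ states below it, for some $c>0$.

There is also a thermodynamic consequence. At temperature $T$, the free energy
is at most the mean of the lowest $n^p$ levels minus $Tp\log n$. Choosing $p$ to
be a small multiple of $LT$ shows that, at low $T$ and as $L\to\infty$, the free
energy per site lies below the ground-state energy per site by at least a
constant times $T^2$. This is the temperature dependence of a conformal field
theory. Both the power $1/L$ and the power $T^2$ are attained by the
free-fermion chain $H$ at $n=2$.

\section{Higher dimensions}
\label{sec:higher}

Free lattice fermions can have Onsager symmetries in higher dimensions, see
e.g.\ \cite{PKCS,KT}. We show that clock models behave differently. In this
section all formal sums have finitely supported terms, and each spin occurs in
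finitely many terms.

\subsection{A clock chain cannot be coupled}
\label{sec:decouple}

Let an infinite clock chain be part of a larger spin system. Let $Q'$ and $\Qh'$
be arbitrary formal sums on the other spins, for example the charges of other
clock chains. Let the terms of $K$ have bounded range along the chain. {\em If
$K$ commutes with $Q+Q'$ and $\Qh+\Qh'$, then it is the sum of an element of
$\Cen$ and an operator on the other spins.}

To prove this, expand $K$ in products of traceless single-site basis matrices.
It splits into a part on the chain, a part on the other spins, and a mixed part
$\sum_\lambda X_\lambda\otimes O_\lambda$. Here the $O_\lambda$ are the distinct
non-trivial products on the other spins. Commutators are traceless, so commuting
with a total charge preserves this splitting. Each part is therefore symmetric
by itself, and the first lies in $\Cen$.

By \eqref{Q0}, the mixed part commutes with $Q^0+Y'$, where $Y'$ acts only on
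the other spins. Suppose the mixed part is non-zero, and pick an $X_\lambda$ of
the largest range $r$. Commuting with $Y'$ does not increase the range along the
chain, so the terms of range $r+1$ in $[X_\lambda,Q^0]$ must vanish. By
\eqref{top}, the longest terms of $X_\lambda$ obey $x_j\circ y=y\circ x_{j+1}$,
where $y$ is the density of $Q^0$. Now $X_\lambda$ has finitely many terms,
because each spin in $O_\lambda$ occurs in finitely many terms of $K$. Its last
non-zero $x_j$ thus obeys $x_j\circ y=0$. This contradicts cancellation, so the
mixed part vanishes.

\subsection{General clock dualities}

One might try to avoid chains altogether by changing the algebra \eqref{ualg}.
Take unitary generators $u_k$ on a periodic lattice in any dimension, divided
periodically into two classes. Let their only relations be
\begin{equation}
u_k^n=1\ ,\qquad u_ku_l=\omega^{A_{kl}}u_lu_k\ .
\label{general}
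\end{equation}
Here $A$ is antisymmetric, periodic and of finite range, has entries $0,\pm1$,
and vanishes within each class. Define $q_k$ by \eqref{qdef}, and let $Q$ and
$\Qh$ be the sums of the $q_k$ over the two classes. Let $\Gamma$ be the graph
of non-commuting pairs, and assume that it has no finite component.

{\em If $Q$ and $\Qh$ obey the Dolan-Grady relations \eqref{DG}, with any
constants in place of $n^2$, then $\Gamma$ is a disjoint union of clock chains.
Every finite-range Hamiltonian built from the $u_k$ and commuting with both
charges is then a sum of decoupled elements of $\Cen$, one on each chain.}

To see this, let $u_l$ belong to the class of $\Qh$ and have $z$ neighbours. It
shifts the label $t$ of each neighbour $k$ by $A_{kl}$ modulo $n$, and so
changes $q_k$ by either $-A_{kl}$ or $(n-1)A_{kl}$. All combinations occur,
since there are no further relations. Thus $u_l$ is a sum of $z+1$ non-zero
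eigenvectors of $\ad Q$. Their eigenvalues are spaced by $n$, and are congruent
to $-\sum_kA_{kl}$ modulo $n$. These eigenvectors are linearly independent of
those coming from any other term of $\Qh$.

A relation $(\ad Q)^3\Qh=\kappa^2[Q,\Qh]$ allows only the eigenvalues
$0,\pm\kappa$. Hence $z\le2$, and $z=2$ requires $\kappa^2=n^2$ and
$\sum_kA_{kl}\equiv0\bmod n$. The same holds for the other class. The components
of $\Gamma$ are infinite, so vertices with $z=2$ occur in both classes, and both
constants equal $n^2$. This excludes $z=1$, which would give an eigenvalue
$\pm1$. Each component is therefore a doubly infinite path with
$A_{k-1,k}\equiv A_{k,k+1}\bmod n$. With a suitable orientation, its generators
obey \eqref{ualg}.

By periodicity there are finitely many paths up to translation, and each is
shifted along itself by some non-zero translation. Finite range in space thus
implies bounded range along each path. Applying section \ref{sec:decouple} to
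each chain completes the proof.

For example, the self-dual plaquette model of Xu and Moore \cite{XuMoore} has
$z=4$, so its two charges do not obey the Dolan-Grady relations. The fermionic
examples lie outside these results, because a term that moves one fermion
between two chains is not a product of bosonic operators on each.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the integrability of the self-dual $U(1)$-invariant clock
chain is a consequence of its symmetries. For every $n$, the finite-range
Hamiltonians with these symmetries form the single commuting hierarchy
\eqref{Ir}. This hierarchy and the Onsager algebra together give all the local
charges of the nearest-neighbour model. The counting is the same as for free
fermions, because the longest terms obey the product rule \eqref{idea}, which
does not depend on $n$. The symmetry also forces the low-energy bound
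\eqref{LSM}, and prevents the chain from being coupled to other spins.

The classification relies on the existence of a longest term, so it does not
cover interactions with infinite tails. Since \eqref{LSM} continues to hold for
these, it would be interesting to know how fast the tails must decay for
integrability still to be forced.

The bound \eqref{LSM} does not identify the low-energy theory. For $n=2$, adding
higher members of the hierarchy to $H$ produces a rich diagram of gapless phases
\cite{PCS}. Our result gives the complete space of finite-range couplings for
the corresponding problem at $n>2$, whose phases remain to be determined.

\section*{Appendix: Conserved charges of range zero}

Here we prove \eqref{onsite}. Commuting with a single-site operator preserves
each $V_r$. The term of $[X,Y]$ on $[j,j+s]$ therefore gives
\[
\big[x_j+x_{j+1}+\dots+x_{j+s}\,,\,P_s(\gamma)\big]=0\ .
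\]
The contributions of $x_{j+1},\dots,x_{j+s}$ all have their first factor in $W$.
Write $P_s(\gamma)=\sum_{\mu,a}v^\mu_{n-a}\otimes z^\mu_a$. For $s=1$ the
$z^\mu_a$ are a basis of $W$. For larger $s$ they are obtained from this basis
by gluing $P_1(\one)$ repeatedly on the right, so they remain linearly
independent by cancellation. It follows that $[x_j,W]\subset W$.

The space $W$ is invariant under $\ad S^z$. The set of $x\in V$ with
$[x,W]\subset W$ is therefore also invariant, and is spanned by matrices of
definite charge $d$.

If $d>0$, write $x|t\rangle=\xi_t|t-d\rangle$, with $\xi_t=0$ for $t<d$. The
matrix $[x,(S^-)^d]$ is diagonal and lies in $W$, so it vanishes. This gives
$\xi_{t+d}=\xi_t$ whenever $t+d\le n-1$, and hence $x=0$. The case $d<0$ follows
by taking adjoints. If $d=0$, then $[x,S^+]$ is an element of $W$ of charge one,
and so is a multiple of $S^+$. The diagonal entries of $x$ are then equally
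spaced, and since $x$ is traceless it is a multiple of $S^z$. Thus
$x_j=\kappa_jS^z$.

Finally, let $s=1$ and let $\gamma$ be diagonal. Then $P_1(\gamma)$ commutes
with $S^z_j+S^z_{j+1}$, and the equation above becomes
$(\kappa_j-\kappa_{j+1})\,S^z\circ P_1(\gamma)=0$. Cancellation gives
$\kappa_j=\kappa_{j+1}$.

\begin{thebibliography}{99}

\bibitem{Onsager} L.~Onsager, {\em Crystal statistics I. A two-dimensional model
with an order-disorder transition}, Phys.\ Rev.\ {\bf 65} (1944) 117.

\bibitem{DolanGrady} L.~Dolan and M.~Grady, {\em Conserved charges from
self-duality}, Phys.\ Rev.\ D {\bf 25} (1982) 1587.

\bibitem{Davies} B.~Davies, {\em Onsager's algebra and the Dolan-Grady condition
in the non-self-dual case}, J.\ Math.\ Phys.\ {\bf 32} (1991) 2945.

\bibitem{vGR} G.~von Gehlen and V.~Rittenberg, {\em $Z_n$-symmetric quantum
chains with an infinite set of conserved charges and $Z_n$ zero modes}, Nucl.\
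Phys.\ B {\bf 257} (1985) 351.

\bibitem{VOF} E.~Vernier, E.~O'Brien and P.~Fendley, {\em Onsager symmetries in
$U(1)$-invariant clock models}, J.\ Stat.\ Mech.\ (2019) 043107,
arXiv:1812.09091.

\bibitem{Miao} Y.~Miao, {\em Conjectures on hidden Onsager algebra symmetries in
interacting quantum lattice models}, arXiv:2103.14569.

\bibitem{VMY} E.~Vernier, Y.~Miao and M.~Yamazaki, {\em Lattice non-invertible
symmetry from non-commuting transfer matrices}, arXiv:2606.25660.

\bibitem{CPS} A.~Chatterjee, S.~D.~Pace and S.-H.~Shao, {\em Quantized axial
charge of staggered fermions and the chiral anomaly}, arXiv:2409.12220.

\bibitem{PCS} S.~D.~Pace, A.~Chatterjee and S.-H.~Shao, {\em Lattice T-duality
from non-invertible symmetries in quantum spin chains}, arXiv:2412.18606.

\bibitem{AndoOhmori} T.~Ando and K.~Ohmori, {\em Symmetry spans and enforced
gaplessness}, arXiv:2602.11696.

\bibitem{Shiraishi} N.~Shiraishi, {\em Proof of the absence of local conserved
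quantities in the XYZ chain with a magnetic field}, EPL {\bf 128} (2019) 17002.

\bibitem{Fukai} K.~Fukai, {\em Proof of completeness of the local conserved
quantities in the one-dimensional Hubbard model}, arXiv:2309.09354.

\bibitem{Hokkyo1} A.~Hokkyo, {\em Rigorous test for quantum integrability and
nonintegrability}, arXiv:2501.18400.

\bibitem{Tetelman} M.~G.~Tetel'man, {\em Lorentz group for two-dimensional
integrable lattice systems}, Sov.\ Phys.\ JETP {\bf 55} (1982) 306.

\bibitem{FM} J.~Fjelstad and T.~M{\aa}nsson, {\em New symmetries of the chiral
Potts model}, arXiv:1109.6503.

\bibitem{Hokkyo2} A.~Hokkyo, {\em Integrability from a single conservation law
in quantum spin chains}, arXiv:2508.20713.

\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis, {\em Two soluble models of an
antiferromagnetic chain}, Ann.\ Phys.\ {\bf 16} (1961) 407.

\bibitem{Levin} M.~Levin, {\em Constraints on order and disorder parameters in
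quantum spin chains}, Commun.\ Math.\ Phys.\ {\bf 378} (2020) 1081.

\bibitem{PKCS} S.~D.~Pace, M.~L.~Kim, A.~Chatterjee and S.-H.~Shao, {\em Parity
anomaly from LSM: exact valley symmetries on the lattice}, arXiv:2505.04684.

\bibitem{KT} I.~Kourkoulou and D.~Tong, {\em Onsager algebras and lattice
fermions}, arXiv:2610.31653.

\bibitem{XuMoore} C.~Xu and J.~E.~Moore, {\em Strong-weak coupling self-duality
in the two-dimensional quantum phase transition of $p+ip$ superconducting
arrays}, Phys.\ Rev.\ Lett.\ {\bf 93} (2004) 047003.

\end{thebibliography}

\end{document}
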